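\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{claim}{Claim}

\newcommand{\lcs}{\mathsf{lcs}}
\newcommand{\cmp}{\mathsf{cmp}}
\newcommand{\rk}{\mathsf{rank}}
\newcommand{\anc}{\mathsf{anc}}
\newcommand{\off}{\mathsf{off}}
\newcommand{\far}{\mathsf{far}}
\newcommand{\lnk}{\mathit{lnk}}

\title{\large\textbf{LZ-End Parsing in Linear Time and Compressed Space}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the LZ-End parsing of a string of length $n$ can be computed in $O(n)$ expected time and $O(z)$ space, where $z$ is the number of phrases. The algorithm reads the string once from left to right, puts no restriction on the phrase lengths, and returns the exact parsing with high probability. The time thus matches the size of the input, and the space matches the size of the output. Previously, linear time required $O(n)$ space, and the algorithms working in compressed space needed superlinear time and either $O(z\log n)$ or $O(z+\ell)$ space, where $\ell$ is the maximal phrase length.
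\end{abstract}

\section{Introduction}

Collections of genomes or document versions are often too large for main memory, although their compressed form fits there easily. A compressor for such data should use space proportional to its output. For schemes related to LZ77, this is hard to combine with linear running time. For example, the constant-factor approximation of LZ77 in~\cite{FGGK} takes $O(n\log n)$ time and needs random access to the input, and the recent streaming construction of a compressed index in~\cite{Kos} takes $O(n\log n)$ expected time.

We study this problem for the LZ-End parsing of Kreft and Navarro~\cite{KN}. An LZ-End parsing with $z$ phrases supports random access to the string in $O(z)$ space and polylogarithmic time~\cite{KS,BG}, and $z$ exceeds the size of the LZ77 parsing by a factor of at most $O(\log^2 n)$~\cite{KS}. Kempa and Kosolobov~\cite{KK} constructed the parsing in $O(n\log\ell)$ expected time and $O(z+\ell)$ space, where $\ell$ is the maximal phrase length. The term $\ell$ can dominate: for the string $a^n$, we have $z=\Theta(\log n)$ and $\ell=\Theta(n)$. The same authors later obtained deterministic $O(n)$ time in $O(n)$ space~\cite{KK2}; see~\cite{Din} for a practical construction in $O(n)$ space. Badkobeh et al.~\cite{Bad} outlined an algorithm with $O(z\log n)$ space and $\log^{O(1)}n$ time per letter. We obtain linear time and $O(z)$ space simultaneously.

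\begin{theorem}\label{Main}
For every constant $c\ge1$, there is an algorithm that reads a string of length $n$ once from left to right, runs in $O(n)$ expected time and, with probability at least $1-n^{-c}$, constructs the LZ-End parsing of the string using $O(z)$ words of memory in total, where $z$ is the number of phrases.
\end{theorem}

As in~\cite{KKP,KK}, the input is processed in blocks. Our blocks are at least as long as the current number of phrases, so each block can afford a constant number of scans over all stored data. The main step merges the positions of the block into the sorted list of phrase boundaries in linear time (Section~\ref{sec:merge}). It combines a comparison rule similar to the one in~\cite{KK} with the classical two-sided exponential search~\cite{Fre}. Section~\ref{sec:long} extends the resulting order to matches that start far to the left of the block. There we use random shortcuts, inspired by the random marking of phrases in~\cite{KS}, and locally consistent sampling in the spirit of~\cite{BGP,PFP,KKoc}. Section~\ref{sec:alg} derives the new phrases from this order, treating short and long phrases separately (cf.~\cite{KK2}).

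\paragraph{Preliminaries.}
The input is $s=s[1..n]$. We use the word RAM with $\Theta(\log n)$-bit words and assume that a letter fits in a word and that $n$ is known and larger than a suitable constant. Logarithms are binary. We write $[x..y]$, $[x..y)$, $(x..y]$, $(x..y)$ for integer intervals and put $s(x..y]=s[x{+}1..y]$. For \emph{positions} $x,y\in[0..n]$, let $\lcs(x,y)$ be the length of the longest common suffix of $s[1..x]$ and $s[1..y]$, and let $\lcs_t(x,y)=\min\{t,\lcs(x,y)\}$.

The \emph{LZ-End parsing} of $s[1..m]$ is given by its \emph{boundaries} $0=b_0<b_1<\dots<b_{z'}=m$, defined as follows. For a boundary $k$, let $D(k)$ be the set of all $y\in[k..n]$ such that $\lcs(b,y)\ge y-k$ for some boundary $b\le k$. Such a boundary $b$ is a \emph{witness} for $y\in D(k)$. Note that $k\in D(k)$. The boundary following $k<m$ is
\[
1+\max\bigl(D(k)\cap[k..m)\bigr).
\]
The strings $f_j=s(b_{j-1}..b_j]$ are the \emph{phrases}. For each $j\ge1$ we store $b_j$, the letter $s[b_j]$, and the index $\lnk(j)<j$ of a witness for $b_j-1\in D(b_{j-1})$.

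By induction on the boundaries, if $k$ is a boundary for $s[1..m]$, then the parsings of all prefixes $s[1..y]$ with $y\in[k..m]$ contain $k$ and coincide up to $k$. In particular, $D(k)$ does not depend on $m$. Since $b_j\le2b_{j-1}+1$, we have $z\ge\log n$.

We rename the letters to $1,2,\ldots$ in order of first appearance, using a hash table. The first occurrence of a letter ends a phrase, so this takes $O(z)$ space and $O(n)$ expected time. We use the following standard facts. The suffix array and the LCP array of a string of length $O(N)$ over $[1..O(N)]$ can be built in $O(N)$ time~\cite{KSB}. Range minimum queries (RMQ) take $O(1)$ time after linear preprocessing~\cite{BF}. The highest and lowest set bits of a word can be found in $O(1)$ time~\cite{FW}. Finally, by the periodicity lemma~\cite{FineWilf}, a string of length at least $p+q$ with periods $p$ and $q$ has period $\gcd(p,q)$.

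\section{Basic Observations}

\begin{lemma}[{\cite[Lemmas 2--4]{KK} and \cite{KN}}]\label{Known}
\emph{(a)} The parsing of $s[1..y{+}1]$ is obtained from that of $s[1..y]$ by removing at most two last boundaries and adding $y+1$.
\emph{(b)} The parsing of any prefix of $s$ has at most $3z$ phrases.
\emph{(c)} Given a parsing, the last $t$ letters of $s[1..b_j]$ can be output from left to right in $O(t)$ time by a recursion of depth $O(j)$.
\end{lemma}

The next lemma shows that a long gap in $D(k)$ can be crossed only by an occurrence of a whole long phrase.

\begin{lemma}\label{Gap}
Let $b_j$ be a witness for $y\in D(k)$, where $y>k$. Then $y-1\in D(k)$ or $y-|f_j|\in D(k)$.
\end{lemma}
\begin{proof}
If $|f_j|\ge y-k$, then $b_{\lnk(j)}$ is a witness for $y-1$. Otherwise, $b_{j-1}$ is a witness for $y-|f_j|$.
\end{proof}

A witness must both match well and lie at or before $k$. Nevertheless, it suffices to examine one best match.

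\begin{lemma}\label{Best}
Let $k<y$ be a boundary in the parsing of some prefix of $s$, and let $S$ be a nonempty set of boundaries of this parsing, all smaller than $y$ and different from the last one. For $L\ge1$, let $b\in S$ maximize $\lcs_L(b,y)$, and put
\[
\kappa_S(y)=\max\{b,\;y-\lcs_L(b,y)\}.
\]
If $k\ge\kappa_S(y)$, then $b$ is a witness for $y\in D(k)$. Conversely, if $y-k\le L$ and $S$ contains a witness for $y\in D(k)$, then $k\ge\kappa_S(y)$.
\end{lemma}
\begin{proof}
The first assertion is immediate. Let $b'\in S$ be a witness and $y-k\le L$. Then $\lcs_L(b,y)\ge y-k$, so it remains to show that $b\le k$. Suppose that $b=b_j>k$. Then $|f_j|\le b_j-k<y-k\le\lcs(b',b_j)$ and $b'\le k\le b_{j-1}$. Hence $b_j\in D(b_{j-1})$, which is impossible because $b_j$ is not the last boundary.
\end{proof}

A \emph{$t$-class} is a class of the equivalence relation ``$x=y$ or $\lcs(x,y)\ge t$''. A list of distinct positions is \emph{$t$-ordered} if, for every $t'\le t$, the entries from each $t'$-class are consecutive. It is \emph{$t$-sorted} if it is sorted lexicographically by the reversal of the last $\min\{t,x\}$ letters of $s[1..x]$. Every $t$-sorted list is $t$-ordered.

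We store a $t$-ordered list as an array, together with the values $\lcs_t$ for adjacent entries and an RMQ structure on these values. Then $\lcs_t$ for any two entries is a range minimum. Consequently, in an $L$-ordered list containing $S$ and $y$, the boundary $b$ of Lemma~\ref{Best} can be chosen among the two elements of $S$ nearest to $y$ on the left and on the right. Any set of entries can be deleted from such a list in linear time.

\paragraph{Phases.}
The algorithm has a parameter $L$, chosen at the end of Section~\ref{sec:alg}; on a first reading, one can take $L=n$. Put
\[
h=\lceil\log L\rceil+1,\qquad K=h^7,\qquad \Delta=K^2,\qquad \Lambda=5\Delta.
\]
A \emph{phase} starts with the parsing $b_0,\ldots,b_{z'}$ of $s[1..m]$ (initially $m=0$) and computes the parsing of $s[1..m']$, where
\[
B=z'+\Lambda,\qquad m'=\min\{n,m+B\}.
\]
Our choice of $L$ will ensure that $\Lambda\le L$, that $m'-m\le L$, and that both parsings have at most $L$ phrases. Hence $\log B=O(h)$. During the phase we keep in memory the string $W=s(w..m']$, where $w=\max\{0,m-\Lambda\}$. Its letters are at most $z'+B$. Denote $V=\{b_0,\ldots,b_{z'}\}\cup[m..m']$. Our first goal is an $L$-ordered list of $V$.

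\section{Merging a Block with the Boundaries}\label{sec:merge}

\begin{lemma}\label{Merge}
Given a $\Lambda$-sorted list of $b_0,\ldots,b_{z'}$, one can build a $\Lambda$-sorted list of $V$ in $O(B)$ time.
\end{lemma}
\begin{proof}
For strings $X$ and $Y$, write $X\prec Y$ if the reversal of $X$ is lexicographically smaller than that of $Y$ after both reversals are truncated to $\Lambda$ letters. Let $\cmp(X,Y)$ consist of the length of the longest common suffix of $X$ and $Y$, capped at $\Lambda$, and the truth value of $X\prec Y$. Observe that $\cmp(XU,YU)$ can be computed from $\cmp(X,Y)$ and $|U|$ in $O(1)$ time.

Put $P_j=s[1..b_j]$. For $y\in[w..m']$, put $X_y=s(w..y]$ and $\rk(y)=|\{j\colon P_j\prec X_y\}|$. We say that $y$ is \emph{located} if we know $\rk(y)$ and the values $\cmp(P_j,X_y)$ for the (at most two) boundaries adjacent to this place in the given list. For a located $y$, one RMQ gives $\cmp(P_j,X_y)$ for any $j$.

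\begin{claim}
If all positions in $[w..y)$ are located, then $\cmp(P_j,X_y)$ can be computed in $O(1)$ time for any $j$.
\end{claim}

This is trivial if one of the strings is empty or their last letters differ. Otherwise, let $d$ be the length reported by $\cmp(P_{\lnk(j)},X_{y-1})$. If $d<|f_j|-1$, then $s[1..b_j{-}1]$ and $P_{\lnk(j)}$ share their last $d+1$ letters. Hence they compare with $X_{y-1}$ in the same way, and we append one letter. If $d\ge|f_j|-1$, then $f_j$ is a suffix of $X_y$, and the answer follows from $\cmp(P_{j-1},X_{y-|f_j|})$. This proves the claim.

Sort the reversals of all $X_y$ by building the suffix array of the reversal of $W$. The function $\rk$ is nondecreasing in this order. For each $y$, find its predecessor $y^-$ and its successor $y^+$ in this order among the positions $[w..y)$. This takes $O(B)$ time in total: put the positions in a doubly linked list and delete them in decreasing order.

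Now we locate $y=w,w+1,\ldots,m'$. We know that $\rk(y)\in[\rk(y^-)..\rk(y^+)]$, where missing endpoints are replaced by $0$ and $z'+1$. Using the claim, run exponential searches from both ends of this interval in parallel. If $\rk(y)$ splits the interval into parts of lengths $t_1$ and $t_2$, the search takes $O(1+\log(1+\min\{t_1,t_2\}))$ time.

The successive splits form a binary tree whose root is an interval of length $z'+1$. The intervals of length at least $2^i$ form a subtree with at most $(z'+1)/2^i$ leaves, so at most that many splits have $\min\{t_1,t_2\}\ge2^i$. Thus all searches take $O(B+\sum_{i\ge0}(z'+1)/2^i)=O(B)$ time.

For $y\ge m$, the string $X_y$ either equals $s[1..y]$ or has at least $\Lambda$ letters. We therefore insert each $y\in[m..m']$ after the first $\rk(y)$ boundaries, break ties by the suffix array, and drop the duplicate of $m$. The values $\lcs_\Lambda$ for adjacent entries come from the old list, from $\cmp$, or from the LCP array.
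\end{proof}

\section{Long Common Suffixes}\label{sec:long}

It remains to order the entries inside each $\Lambda$-class. We first show how to compare two positions in $h^{O(1)}$ time, and then reduce the number of such comparisons.

\paragraph{Fingerprints.}
Fix a prime $\mu>n^{c+5}$ with $O(\log n)$ bits and a uniformly random $\alpha\in[1..\mu)$. Working modulo $\mu$, put $H(x)=\sum_{i=1}^x s[i]\alpha^i$. The \emph{fingerprint}~\cite{KR} of $s(x..y]$ is $\alpha^{-x}(H(y)-H(x))$. With probability at least $1-n^{-c-1}$, distinct substrings of $s$ of equal length have distinct fingerprints. Until the end of the proof of Theorem~\ref{Main}, we fix an $\alpha$ with this property. We keep $H(x)$ and $\alpha^{\pm x}$ for all boundaries $x$, and compute them for all $x\in[w..m']$ in $O(B)$ time.

For $x\le m$, let $r(x)$ be the distance from $x$ to the first boundary that is at least $x$. Call a position $x$ \emph{near} if $x\in[m..m']$, or if $x\le m$ and $r(x)\le L$.

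\begin{lemma}\label{Access}
One can maintain $O(1)$ words per phrase, in $O(B)$ expected time per phase, so that the following holds. For near positions $x,y$, the value $\lcs_L(x,y)$ and their order in an $L$-sorted list can be found in $O(h^6)$ expected time. For arbitrary $x,y\le m'$, the value $\lcs(x,y)$ can be found in $O((z'+\log n)\log n)$ time.
\end{lemma}
\begin{proof}
For $x\in(b_{j-1}..b_j)$, define the \emph{jump} $J(x)=x-\delta_j$, where $\delta_j=b_j-1-b_{\lnk(j)}$. The position $J(x)$ lies in an earlier phrase, $r(J(x))<r(x)$, and
\[
H(b_j-1)-H(x)=\alpha^{\delta_j}\bigl(H(b_{\lnk(j)})-H(J(x))\bigr).
\]
So $H(x)$ is an affine function of $H(J(x))$ whose coefficients depend only on $j$ and are computable in $O(1)$ time. Jumping until we reach a boundary, and finding the phrases by one leftward scan, we obtain any $H(x)$ in $O(z')$ time. The power $\alpha^{-x}$ takes $O(\log(2+r(x)))$ time. Binary search with fingerprints now proves the last assertion.

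Say that $x$ has \emph{level} $i$ if $2^i\le r(x)<2^{i+1}$. Suppose that $x$ lies in $f_j$ and that both $x$ and $J(x)$ have level $i$. Put $x_0=b_j-2^i$. Then $0\le J(x_0)-J(x)=x_0-x<2^i\le r(J(x))$. Hence $J(x)$ lies in the phrase containing $J(x_0)$, which depends only on $j$ and $i$.

Consider the positions $x$ of $f_j$ for which $x,J(x),\ldots,J^t(x)$ all have level $i$. By induction on $t$, they form an interval and visit the same sequence of phrases. On this interval, $J^t$ is a shift, and $H(x)$ is a fixed affine function of $H(J^t(x))$. We call the interval, the shift and the function the \emph{$(i,t)$-shortcut} of $f_j$. It does not depend on the phrases after $f_j$.

When a phrase $f_j$ is added at the end of a phase, we draw $(i,d)\in[0..h]^2$ uniformly and independently, and store its $(i,2^d)$-shortcut. If $2^d\ge|f_j|$, the interval is empty. Otherwise we follow it through at most $2^d$ jumps, finding each phrase by binary search. The expected cost is $O(1)+\frac1{h+1}\sum_{2^d<|f_j|}O(2^dh)=O(|f_j|)$. The added phrases inside $s(m..m']$ thus cost $O(B)$ in expectation. At most one added phrase starts earlier. For it, we replace the binary searches by one leftward scan, which costs $O(B)$.

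To compute $H(x)$ when $r(x)\le2L$, we repeatedly make a \emph{move}: take the shortcut of the current phrase if its interval contains the current position, and a single jump otherwise. A move costs $O(h)$. Let $i\le h$ be the current level, and let $R<2^i$ be the number of further jumps that would stay on this level. If $R=0$, the next move lowers the level or reaches a boundary. Otherwise it decreases $R$, and it at least halves $R$ if the current phrase drew the pair $(i,\lfloor\log R\rfloor)$. No phrase is visited twice, so this event has probability $(h+1)^{-2}$ conditioned on the preceding moves. There are $O(h)$ halvings on each of $O(h)$ levels, so we make $O(h^4)$ moves in expectation.

A binary search for $\lcs_L(x,y)$ with near $x,y$ needs $O(h)$ values of $H$, each either stored or computable as above. The mismatching letters are recovered from their fingerprints.
\end{proof}

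\paragraph{Anchors.}
The \emph{window} of a position $x\ge3\Delta$ is $s(x-3\Delta..x]$. Call $x$ \emph{periodic} if $x$ and $x-p$ have equal windows for some $p\in[1..\Delta]$, and let $p(x)$ be the least such $p$. Call $x$ a \emph{break} if $x-1$ is periodic and $x$ is not.

\begin{lemma}\label{Breaks}
If $x-1$ and $x$ are periodic, then $p(x-1)=p(x)$. Any two breaks are at distance greater than $\Delta$.
\end{lemma}
\begin{proof}
By the periodicity lemma, the smallest period of the window of a periodic $x$ divides $p(x)$. It is therefore a period of $s(x-3\Delta-p(x)..x]$, and so equals $p(x)$. The windows of adjacent periodic positions overlap in $3\Delta-1$ letters. Hence both have period $\gcd(p(x-1),p(x))$, and the first assertion follows.

Let $x$ be a break and $p=p(x-1)$. Then $s[x]\ne s[x-p]$. If some $x'\in[x..x+\Delta)$ were periodic, its window would contain $s[x{-}2\Delta..x]$. Then $s[x{-}2\Delta..x{-}1]$ would have period $\gcd(p,p(x'))$, giving $s[x]=s[x-p(x')]=s[x-p]$, a contradiction.
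\end{proof}

At the start of the algorithm, choose $\beta,\gamma\in[0..\mu)$ uniformly and independently. A position whose window has fingerprint $\varphi$ is \emph{sampled} if $(\beta\varphi+\gamma)\bmod\mu<\mu/K$. This event has probability between $1/K$ and $2/K$, and the events for distinct windows are pairwise independent.

For each position $y\ge\Lambda$, we define its \emph{anchor} and its \emph{offset}.
\begin{itemize}
\item If $y$ is not periodic, $\anc(y)$ is the last position in $(y-\Delta..y]$ that is sampled or is a break, or $y$ itself if there is none. We put $\off(y)=y-\anc(y)$.
\item If $y$ is periodic, let $\rho(y)=p(y)+\lcs(y,y-p(y))$; this is the length of the longest suffix of $s[1..y]$ with period $p(y)$. We put $\off(y)=\min\{L,\rho(y)\}$. The anchor is $y-\rho(y)$ if $\rho(y)<L$, and $0$ otherwise.
\end{itemize}
A position $y<\Lambda$ is alone in its $\Lambda$-class, and we put $\anc(y)=\off(y)=0$. The anchors of all elements of $V$ are near.

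\begin{lemma}\label{Formula}
If $\lcs(x,y)\ge\Lambda$, then
\[
\lcs_L(x,y)=
\begin{cases}
\min\{\off(x),\off(y)\}&\text{if }\off(x)\ne\off(y),\\
\min\{L,\;\off(x)+\lcs_L(\anc(x),\anc(y))\}&\text{otherwise.}
\end{cases}
\]
\end{lemma}
\begin{proof}
The last $5\Delta=\Lambda$ letters of $s[1..y]$ determine whether $y$ is periodic. They also determine $p(y)$ if it is, and $\off(y)$ if it is not. In the nonperiodic case, the offsets are therefore equal and smaller than $\Lambda$, and the formula follows.

In the periodic case, $p(x)=p(y)$ and the two prefixes share their last $\min\{\rho(x),\rho(y)\}$ letters. If $\rho(x)\ne\rho(y)$, the period continues further to the left in exactly one of them, so the common suffix ends there. If $\rho(x)=\rho(y)$, the comparison continues from $x-\rho(x)$ and $y-\rho(y)$. Capping at $L$ gives the formula.
\end{proof}

Between phases we keep the offsets and anchors of the boundaries, and three cross-linked lists: a $\Lambda$-sorted list of the boundaries, a list of the boundaries sorted by offset, and an $L$-sorted list of their distinct anchors.

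\begin{lemma}\label{Order}
In $O(B)$ expected time and $O(B)$ space, one can extend these data to all of $V$ and build an $L$-ordered list of $V$.
\end{lemma}
\begin{proof}
Lemma~\ref{Merge} extends the first list. The suffix array from its proof groups the positions by their windows. A scan that remembers the last occurrence of each window then finds the periodic positions in $[m-\Delta..m']$, their periods, and the breaks. By Lemma~\ref{Breaks}, the periodic positions form $O(B/\Delta)$ maximal intervals, and $\rho$ grows by one at each step inside an interval. So one query to Lemma~\ref{Access} per interval suffices to compute all offsets and anchors for $[m..m']$, in $O(B)$ expected time.

The new offsets that are at most $|W|$ are sorted by counting. If $y\in[m..m']$ has $\off(y)>|W|$, then $w=m-\Lambda$ and $s(w..y]$ has period $p(y)$, so all positions of $[m..y]$ are periodic. Thus the larger offsets come from a single interval and are already sorted. Merging extends the second list.

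Next we count the distinct anchors of $[m..m']$. Breaks and periodic intervals contribute $O(B/\Delta)$ of them, and sampled positions contribute $O(B/K)$ in expectation. Any other nonzero anchor is a nonperiodic $y$ such that $(y-\Delta..y]$ contains no break and no sampled position. If $y$ is nonperiodic and this interval has no break, then it has no periodic position, so its $\Delta$ windows are distinct. By Chebyshev's inequality, the probability that none of them is sampled is at most $K/\Delta=1/K$. The expected number of anchors is therefore $O(B/K)$.

We sort these anchors and find their places in the third list by binary search. This takes $O(\log B)=O(h)$ comparisons per anchor, hence $O(h^7)=O(K)$ expected time per anchor by Lemma~\ref{Access}. The queries do not depend on the choice of shortcuts, so the total expected time is $O(B)$.

Finally, radix sort $V$ by the triple consisting of the rank of the $\Lambda$-class in the first list, the rank of the offset among the distinct offsets, and the rank of the anchor. For $t\le\Lambda$, the $t$-classes remain consecutive. Let $\Lambda<t\le L$. By Lemma~\ref{Formula}, two members of a $\Lambda$-class lie in the same $t$-class iff either both offsets are at least $t$, or both offsets equal some $o<t$ and the anchors lie in the same $(t-o)$-class. These classes are consecutive too. The values $\lcs_L$ for adjacent entries are given by the first list or by Lemma~\ref{Formula}.
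\end{proof}

\section{Algorithm}\label{sec:alg}

A phase begins by building the $L$-ordered list of $V$, which we denote by $A$. Call a position \emph{final} if it is a boundary in the parsing of $s[1..m']$. Each procedure below that finds an element of $D(k)$ also finds a witness, which supplies the field $\lnk$.

\paragraph{The first boundary in the block.}
Put $S_0=\{b_0,\ldots,b_{z'-1}\}$. Let $k^*$ be the least element of $S_0$ such that $D(k^*)$ meets $[m..m')$, and let $y^*=\max(D(k^*)\cap[m..m'))$. By the definition of the parsing, the final boundaries begin with $b_0,\ldots,k^*,a$, where $a=y^*+1$. If $k^*$ does not exist, they begin with $b_0,\ldots,b_{z'}$, and we put $a=m$.

Two scans of $A$ give $\kappa_{S_0}(y)$ for all $y\in[m..m')$. If $L=n$, Lemma~\ref{Best} says that, for $k\in S_0$, we have $y\in D(k)$ iff $k\ge\kappa_{S_0}(y)$. So $k^*$ and $y^*$ are found in $O(B)$ time. The other value of $L$ that we use is treated in Lemma~\ref{Distant}.

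\paragraph{The remaining boundaries.}
Applying Lemma~\ref{Known}(a) letter by letter would require predecessor queries in $A$ under both insertions and deletions. We avoid this by looking ahead for long phrases, so that deletions are confined to a short interval of the text.

\begin{lemma}\label{Parse}
Given $A$ and the final boundaries up to $a$, the remaining final boundaries can be found in $O(B)$ time.
\end{lemma}
\begin{proof}
Assume $a<m'$. Put $g=\lceil\log B\rceil\ge2$, $\tau=g^3$ and $T=g^5$; note that $T=O(B)$. The final boundaries up to $a$ are called \emph{old}. A phrase $f_j$ of the parsing of $s[1..m']$ is \emph{long} if $b_{j-1}\ge a$ and $|f_j|>T$. We \emph{register} the final boundaries from left to right, starting with all old ones, and use four structures.

\emph{1. Old witnesses.} For $k\in[a..m')$, let $\far(k)$ be the largest $y\in[k..m')$ such that $\lcs(b,y)\ge y-k$ for an old $b$. Since $m'-a\le L$, all these values are obtained in $O(B)$ time: find a best old $b$ for every $y>a$ by scanning $A$, bucket $y$ by $\max\{a,y-\lcs_L(b,y)\}$, and take prefix maxima.

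\emph{2. Registered boundaries.} We need the registered boundaries nearest to a given entry of $A$. This is the split-find problem (cf.~\cite{GT}). Cut $A$ into pieces of $g$ entries and keep a bit mask for each piece. Every empty piece points to a record with the endpoints of its maximal run of empty pieces. When a run splits, we relabel the smaller part. Queries take $O(1)$ time, and all updates take $O(B+(B/g)\log B)=O(B)$ time.

\emph{3. Temporary boundaries.} One scan of $A$ gives the relative order in $A$ of the positions in each interval $[m+3Ti..m+3T(i+2)]$. A subset of one such interval is stored in a tree of bit masks of degree $g$ and constant height, initialized in $O(T)$ time. It supports insertions, deletions, and queries for the elements nearest in $A$ to a position of the interval, all in $O(1)$ time.

\emph{4. Long phrases.} When the end $b_j<m'$ of a long phrase is registered, we store the pairs $(x,b_j)$ for all $x\in[b_{j-1}..b_{j-1}+\tau)$. Let $k\le q<m'$, where $k$ is at least the last registered boundary. Define $Q(k,q)$ as the maximum of $q+b-x$ over all stored pairs $(x,b)$ such that
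\[
s(x..b]\text{ is a prefix of }s(q..m'{-}1]\qquad\text{and}\qquad\lcs(x,q)\ge q-k,
\]
or $-\infty$ if there is no such pair. If $k$ is final and $Q(k,q)$ is finite, then $Q(k,q)\in D(k)\cap[k..m')$ and $Q(k,q)>k+T-\tau\ge k+T/2$.

To compute $Q$, build the suffix array of $s(m..m'{-}1]$ and a segment tree over it. The suffixes starting with $s(x..b]$ form a range, found by binary search with RMQ, and we store the pair in the $O(g)$ nodes that cover this range. Each node keeps its pairs in a balanced tree, ordered by the place of $x$ in $A$ and augmented with subtree maxima of $b-x$. The second condition selects a range of $A$, again found by binary search. A query takes a range maximum in each node above the leaf of $s(q..m'{-}1]$. Thus insertions and queries cost $O(g^2)$. There are at most $\tau B/T=B/g^2$ pairs, so all insertions take $O(B)$ time and space.

\begin{claim}
Let $k$ be final and at least the last registered boundary, and let the ends of all long phrases up to $k$ be registered. If $t<y<m'$ are consecutive elements of $D(k)$ and $y-t>T$, then $\far(k)\ge y$ or $Q(k,q)\ge y$ for some multiple $q$ of $\tau$ in $[k..t+\tau)$.
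\end{claim}

Indeed, let $b_j$ be a witness for $y$. If it is old, then $\far(k)\ge y$. Otherwise, by Lemma~\ref{Gap}, the position $t'=y-|f_j|$ lies in $[k..t]$, so $f_j$ is long. For $q=\tau\lceil t'/\tau\rceil$, the pair $(b_{j-1}+q-t',b_j)$ is stored, satisfies both conditions, and gives the value $y$. This proves the claim.

\emph{Finding one phrase.} Let $k<m'$ be the last registered boundary. Put $e=\far(k)$ and consider $y=k,k+1,\ldots$ as long as $y\le e+T$ and $y<m'$. If $y>k$, test whether $y\in D(k)$ by Lemma~\ref{Best} and structure~2, and if so, put $e\gets\max\{e,y\}$. If $\tau$ divides $y$, also put $e\gets\max\{e,Q(k,y)\}$. At the end, $e\in D(k)$. A next element of $D(k)$ below $m'$ would exceed $e+T$, contradicting the claim with $t=e$. So $e+1$ is the next final boundary. This procedure takes $O(e-k+T)$ time.

\emph{Rounds.} A round starts from the last registered boundary $k<m'$. Put $v=\min\{m',k+3T\}$. The parsing of $s[1..k{+}1]$ consists of the registered boundaries and $k+1$. We extend it to the parsing of $s[1..v]$ by Lemma~\ref{Known}(a). To pass from $y$ to $y+1$, we test whether $y\in D(k')$ for the two boundaries $k'$ preceding $y$. By Lemma~\ref{Best}, applied to the set of all current boundaries smaller than $y$, structures 2 and~3 answer each test in $O(1)$ time. Registered boundaries are final and hence never removed. In $O(T)$ time we obtain the boundaries $k=k_0<k_1<\dots<v$. If $v=m'$, the parsing is complete.

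Otherwise, \emph{flag} an index $i$ with $k_i<k+T$ if $k_{i+1}>k_i+T$, or $\far(k_i)\ge k_i+T$, or $Q(k_i,q)$ is finite for some multiple $q$ of $\tau$ in $[k_i..v]$. Let $i$ be the first index that is flagged or satisfies $k_i\ge k+T$. For fixed $q$, finiteness of $Q(k',q)$ is monotone in $k'\le q$. So one binary search for each $q$ finds $i$, in $O(T+(T/\tau)g^3)=O(T)$ time.

We show by induction that $k_1,\ldots,k_i$ are final. Suppose that $j<i$ and $k_j$ is final. No index up to $j$ is flagged. Hence there are no long phrases between $k$ and $k_j$, and the largest element of $D(k_j)$ below $v$ is $t=k_{j+1}-1<k+2T$. A next element of $D(k_j)$ below $m'$ would be at least $v>t+T$, and the claim would then make $j$ flagged. So $k_{j+1}$ is final.

We register $k_1,\ldots,k_i$, find the phrase after $k_i\le k+2T<m'$ by the procedure above, and register its end. Either $k_i\ge k+T$, or $i$ is flagged and this phrase has length at least $T/2$. The round therefore advances by at least $T/2$ positions, in time proportional to its advance, apart from the updates of structures 2 and~4 already counted. All rounds together take $O(B+T)=O(B)$ time.
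\end{proof}

\paragraph{Phase postprocessing.}
Every boundary of the new parsing belongs to $V$. We obtain the three lists for the next phase by deleting the entries that are no longer needed from the lists of Lemma~\ref{Order}. We also create the shortcuts of the new phrases. Thus, apart from the search for $k^*$ and $y^*$ when $L\ne n$, a phase takes $O(B)$ expected time and $O(B)$ space. By Lemma~\ref{Known}(b), $B\le3z+\Lambda$, and every phase but the last consumes $B$ letters. For $L=n$, this gives $O(n)$ expected time and $O(z+\log^{14}n)$ space.

\paragraph{The choice of $L$.}
To remove the additive term, we use a smaller $L$ while the parsing is short. We must then find separately the matches longer than $L$, which matter only for $k^*$ and $y^*$.

\begin{lemma}\label{Distant}
Let $L=\lceil\log n\rceil^{30}$, and suppose that every phase starts with $z'\le\log^{14}n$. Then $k^*$ and $y^*$ can be found in all phases in $O(n)$ total time, using $O(B)$ space.
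\end{lemma}
\begin{proof}
Here $B\le L/4$. Call a boundary $b\in S_0$ \emph{distant} if $b<m'-L$, and let $Y_b$ be the set of all $y\in[m..m')$ with $\lcs(b,y)\ge L$. By Lemma~\ref{Best}, for $k\in S_0$ and $y\in[m..m')$, we have $y\in D(k)$ iff either $k\ge\kappa_{S_0}(y)$, or
\begin{equation}\label{eq:distant}
y\in Y_b\quad\text{and}\quad k\ge\max\{b,\;y-\lcs(b,y)\}
\end{equation}
for some distant $b$.

Fix a distant $b\ge L$. Split the end positions of the occurrences of $s(b-L..b]$ in $s$ into maximal \emph{groups} in which consecutive positions differ by at most $L/2$. By the periodicity lemma, a group is an arithmetic progression whose difference $p$ is the smallest period of $s(b-L..b]$. The set $Y_b$ consists of consecutive elements of one group. One scan over the $L$-classes of $A$ gives all sets $Y_b$ in the form of progressions.

The boundary $b$ remains distant until it is removed. It remembers the last occurrence it has seen, so it can recognize the start of a new group. For the first element $y_1$ that $b$ sees in a group, we compute $\lcs(b,y_1)$ by the uncapped query of Lemma~\ref{Access}. When $b$ sees a second element, we learn $p$, and we compute and store $\rho=p+\lcs(b,b-p)$ and $\sigma=y_1-p-\lcs(y_1,y_1-p)$. For each $y$ in the group, the longest suffix of $s[1..y]$ with period $p$ is $s(\sigma..y]$. As in Lemma~\ref{Formula},
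\[
y-\lcs(b,y)=\max\{y-\rho,\sigma\}\qquad\text{unless }y=\sigma+\rho.
\]
The exceptional position needs one more query when it appears. With these values, $O(1)$ time suffices to find the least integer $k$ satisfying~\eqref{eq:distant} for some $y$, and, for a given $k$, the largest $y$ satisfying~\eqref{eq:distant}. This gives $k^*$ and then $y^*$ in $O(B)$ time per phase, plus at most four uncapped queries for each pair of a boundary and a group.

Cut $s$ into segments of length $\lfloor L/2\rfloor$ and charge each such pair to the segment containing $y_1$. A fixed $b$ is charged to a segment at most once. Let $m_1$ be the value of $m$ in the first phase whose interval $[m..m')$ meets the segment. A boundary $b$ charged to the segment satisfies $b<y_1+B-L\le y_1-3L/4\le m_1$. So it belongs to the parsing of $s[1..m_1]$, which has at most $\log^{14}n$ phrases. Hence there are $O((n/L)\log^{14}n)$ queries. Each takes $O(\log^{15}n)$ time, for a total of $O(n)$.
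\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
Start with $L=\lceil\log n\rceil^{30}$. Then $\Lambda=O((\log\log n)^{14})=O(z)$, because $z\ge\log n$. If a phase is about to start with more than $\log^{14}n$ phrases, restart the algorithm with $L=n$. The prefix already read is supplied from its parsing by Lemma~\ref{Known}(c), so the input is not read again. Lemma~\ref{Known}(b) now gives $3z>\log^{14}n$, and again $\Lambda=O(z)$. Both runs satisfy the requirements on $L$ stated in the definition of a phase, and each takes $O(n)$ expected time and $O(z)$ space.

These bounds assume that fingerprints do not collide, which fails with probability at most $n^{-c-1}$. We stop any execution after $n^{c+2}$ steps, so the executions with a collision add $O(n)$ to the expected time. By Markov's inequality, an execution without collisions is stopped with probability $O(n^{-c-1})$. The total probability of failure is therefore at most $n^{-c}$.
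\end{proof}

\paragraph{Verification and remarks.}
As in~\cite{KK}, a second pass over the input can confirm that the output encodes $s$; by Lemma~\ref{Known}(c), this takes $O(n)$ time and space proportional to the output. Our result is theoretical: the constants are large, and the algorithm has not been implemented. Lemmas~\ref{Merge} and~\ref{Parse} are deterministic, but we do not know whether Theorem~\ref{Main} holds without randomization.

\end{document}
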